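\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{lettered}{Theorem}
\renewcommand{\thelettered}{\Alph{lettered}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\RE}{\R^{\mathrm{RE}}}
\newcommand{\Ran}{\R_{\mathrm{an}}}
\newcommand{\Rae}{\R_{\mathrm{an},\exp}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\trans}{\mathrm{trans}}

\title[Eliminating exponentials]{Eliminating exponentials in sharply o-minimal structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

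\begin{document}

\begin{abstract}
Let $\cS$ be an analytically generated sharply o-minimal structure with sharp cell decomposition that defines the restricted exponential. Binyamini, Carmon and Novikov proved that $\cS(\exp)$ is sharply o-minimal and that its definable functions are piecewise given by terms, with polynomial bounds. We give a short proof which needs no logarithmic--exponential preparation theorem. It is an induction on the number of unrestricted exponentials in a system of equations, modelled on Wilkie's proof of model completeness.

The same induction approximates bounded sets of $\cS(\exp)$ by sets of $\cS$ without raising the dimension. From this we recover their sharp form of Wilkie's conjecture and their interpolation theorem for $\Rae$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

\subsection{Background and main results}

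\subsubsection{Sharp o-minimality}
In a sharply o-minimal structure \cite{BNZ1}, every definable set carries a \emph{format} $F$ and a \emph{degree} $D$. The finiteness statements of o-minimality then come with bounds that are polynomial in $D$ once $F$ is fixed. Restricted Pfaffian functions generate such a structure \cite{BV,BNZ1}. The first example containing the whole exponential function is due to Binyamini, Carmon and Novikov \cite{BCN}. Write $\RE$ for the real field with $\exp|_{[0,1]}$ and $\sin|_{[0,1]}$, and $\RE_{\exp}$ for the result of adjoining $\exp$.

\begin{lettered}[\cite{BCN}]\label{A}
$\RE_{\exp}$ is sharply o-minimal. Its definable functions are piecewise terms, with polynomial bounds on the number of pieces and on their degrees.
\end{lettered}

The purpose of this paper is to give a simpler proof of this theorem, in the general form stated as Theorem~\ref{main} below.

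\subsubsection{Algebraic points}
Our method also gives the two diophantine theorems of \cite{BCN}. For $X\subset\R^n$, let $X(g,H)$ consist of the $x\in X$ with $[\Q(x):\Q]\le g$ whose coordinates have multiplicative Weil height at most $H$. We always take $H\ge3$. Let $X^{\alg}$ be the union of the infinite connected semialgebraic subsets of $X$, and let $X^{\trans}=X\setminus X^{\alg}$.

\begin{lettered}[\cite{BCN}]\label{B}
A set $X$ of format $F$ and degree $D$ in $\RE_{\exp}$ satisfies $\#X^{\trans}(g,H)\le\poly_F(D,g,\log H)$.
\end{lettered}

For $\R_{\exp}$, with a polynomial depending on $X$, this is Wilkie's conjecture \cite{PW}, which was proved in \cite{BNZ2}. The next theorem extends a result of Cluckers, Pila and Wilkie \cite{CPW} on power-subanalytic sets.

\begin{lettered}[\cite{BCN}]\label{C}
Let $X=(X_t)$ be an $\Rae$-definable family of subsets of $[0,1]^n$ of dimension at most $k<n$. Each $X_t(g,H)$ is covered by $\poly_X(g,\log H)$ algebraic hypersurfaces of degree $O_X(g^{k+1}(\log H)^k)$.
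\end{lettered}

\subsubsection{Removing one exponential at a time}
The proofs in \cite{BCN} follow Lion--Rolin \cite{LR} and van den Dries--Speissegger \cite{DS}, and bring every term to a normal form. Sharp o-minimality requires two preparation theorems there. One is proved by induction on four syntactic invariants and the other by induction on logarithmic depth. Both must handle many functions at once, and both are interleaved with cylindrical decomposition. Point counting requires a further preparation theorem, in terms of complex cells.

We do not normalize terms. We instead solve systems of the form
\[
 (x,y,w,v)\in A,\qquad w_1=e^{y_1},\ \dots,\ w_m=e^{y_m},
\]
where $x$ is a parameter and $A$ is definable in the base structure $\cS$. The main step, Proposition~\ref{key}, says that if $\dim A_x\le m$, then every solution satisfies
\[
 0\le\lambda\cdot y-c(x)\le1
\]
for one of polynomially many pairs consisting of a nonzero $\lambda\in\Q^m$ and a term $c$. On such a slab, one of the $m$ equations can be written with the restricted exponential and absorbed into $A$. After $m$ steps the problem lies in $\cS$. For example, if $ye^y=x$ and $x$ is large, then $y=\log x-\log y$. So $y$ is comparable to $\log x$, and $y-\log x+\log\log x$ is bounded.

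The idea of removing an exponential by means of a bounded linear form is Wilkie's \cite{Wil96}. He finds the form by valuation theory in a nonstandard model, which gives no bounds. Our Lemma~\ref{relation} is a finite version of his valuation inequality, whose link with preparation is known from \cite{DS}. Sequences of shifted logarithms, like the one in the proof of Proposition~\ref{key}, go back to \cite{DMM,LR}. The rank argument of Lemma~\ref{dimension} is standard in Khovanskii's theory \cite{Kho}. What we add is a short construction of the linear form with polynomial bounds, and the approximation in Proposition~\ref{approx}.

Apart from basic facts on o-minimal and sharply o-minimal structures \cite{vdD,BNZ1}, the proof of Theorem~\ref{main} uses one result: Carmon's preparation theorem for a function of $\cS$ \cite{Car}. This is also the starting point of \cite{BCN}. For point counting we use in addition the Yomdin--Gromov lemma for $\cS$. Neither result involves the unrestricted exponential. The preparation theorems of \cite{BCN} for $\cS(\exp)$ are neither used nor reproved here.

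\subsection{Full statements}
Throughout, $\{\cS_{F,D}\}$ is a sharply o-minimal structure that has sharp cell decomposition, defines $\exp|_{[0,1]}$, and is analytically generated in the sense of \cite[\S2]{Car}. The last hypothesis enters only through Theorems~\ref{prep} and~\ref{YG}. Terms, their complexity and LE-cells are defined in Section~\ref{terms}.

\begin{theorem}\label{main}
The structure $\cS(\exp)$ has a sharply o-minimal FD-filtration $\Omega$ with sharp cell decomposition, such that $\cS_{F,D}\subset\Omega_{F,D}$ for $D\ge1$. The domain of a function in $\Omega_{F,D}$ can be partitioned into $\poly_F(D)$ LE-cells, on each of which the function agrees with a term. These cells and terms have complexity $(O_F(1),\poly_F(D))$.
\end{theorem}

\begin{theorem}\label{wilkie}
If $X\in\Omega_{F,D}$, then $\#X^{\trans}(g,H)\le\poly_F(D,g,\log H)$.
\end{theorem}

As in \cite{BCN}, Theorems~\ref{A} and~\ref{B} are the case $\cS=\RE$, with the filtration of \cite[Definition 2.1]{Car}. Our bounds are obtained by composing the bounds for $\cS$ a number of times determined by $F$, so they are effective in terms of those.

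\subsection{Structure of the paper}
Section~\ref{cyl} deduces Theorem~\ref{main} from a statement about boundary points in one variable. Section~\ref{elim} proves that statement. Section~\ref{count} contains the proofs of Theorems~\ref{wilkie} and~\ref{C}.

\subsection{Notation}
The symbols $O_a(1)$ and $\poly_a(b)$ stand for quantities bounded by a constant and by a polynomial in $b$, respectively, depending only on $a$ and on $\{\cS_{F,D}\}$. We put $\R_+=(0,\infty)$ and $\log t=0$ for $t\le0$. The functions $\exp$ and $\log$ act on vectors coordinatewise. We write $w^\lambda=\prod w_i^{\lambda_i}$ and $x_{<i}=(x_1,\dots,x_{i-1})$, and $A_x$ for the fiber of $A$ over $x$. An \emph{$\cS$-set} or \emph{$\cS$-function} is one definable in $\cS$. Partial $\cS$-functions are extended by zero.

\section{Cylindrical decomposition}\label{cyl}

\subsection{Previous work}
We recall the definitions of \cite[\S1]{BNZ1}. An \emph{FD-filtration} is a family of collections $\Omega_{F,D}$, increasing in both indices, whose union consists of all definable sets. It is \emph{sharply o-minimal} if the following hold.
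\begin{enumerate}
\item[(S1)] A subset of $\R$ in $\Omega_{F,D}$ has $\poly_F(D)$ connected components.
\item[(S2)] If $A\subset\R^n$ is in $\Omega_{F,D}$, then $n\le F$. The complement of $A$ and its projection to $\R^{n-1}$ are in $\Omega_{F,D}$, and $A\times\R$ and $\R\times A$ are in $\Omega_{F+1,D}$.
\item[(S3)] The union and the intersection of finitely many sets $A_i\in\Omega_{F,D_i}$ in $\R^n$ are in $\Omega_{F,\sum D_i}$.
\item[(S4)] $\{P=0\}\in\Omega_{n,\deg P}$ for every $P\in\R[x_1,\dots,x_n]$.
\end{enumerate}
It has \emph{sharp cell decomposition} if any $k$ subsets of $\R^n$ in $\Omega_{F,D}$ admit a compatible cylindrical decomposition into $\poly_F(D,k)$ cells in $\Omega_{O_F(1),\poly_F(D)}$. A function has the format and degree of its graph. By the axioms, a first-order formula of length $O_F(1)$ in sets of $\cS_{F,D}$ defines a set in $\cS_{O_F(1),\poly_F(D)}$.

\subsection{Complexity of terms}\label{terms}
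A \emph{term}, called an LE-function in \cite{BCN}, is a function $\R^n\to\R$ composed from $\cS$-functions, $\exp$ and $\log$. It has \emph{complexity} $(F,D)$ if $n\le F$, its parse tree has at most $F$ nodes, and the $\cS$-functions at these nodes belong to $\cS_{F,D_i}$ with $\sum D_i\le D$. A \emph{basic set} is the zero set of a term. An \emph{LE-cell} is a cell whose walls, at every level, are continuous restrictions of terms. Basic sets and LE-cells have complexity $(F,D)$ if the terms defining them do.

\begin{definition}
In each statement below, $(F,D)$ bounds the format and degree, or the complexity, of the given data.
\begin{enumerate}
\item An $\cS$-set, $\cS$-function, term, basic set or LE-cell is \emph{controlled} if it has format and degree, or complexity, $(O_F(1),\poly_F(D))$. In particular, all constant functions are controlled.
\item A rational exponent or coefficient is \emph{controlled} if its numerator and denominator have size $\poly_F(D)$.
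\item A \emph{list} is a collection of $\poly_F(D)$ controlled objects, or of tuples of $O_F(1)$ such objects. It depends only on the given data, and never on a point under consideration.
\item We write $a\approx b$ if $|a-b|\le\poly_F(D)$.
\end{enumerate}
\end{definition}

If we make $O_F(1)$ successive choices, each from a list determined by the earlier ones, then the possible outcomes again form a list. Sharp cell decomposition in $\cS$ shows:
\begin{equation}\label{finite}
\parbox{0.82\textwidth}{A controlled $\cS$-set in $\R^n\times\R^N$ with finite fibers over $\R^n$ is covered by the graphs of a list of $\cS$-maps $\R^n\to\R^N$.}
\end{equation}
Indicator functions of $\cS$-sets are terms. Hence controlled basic sets include the controlled $\cS$-sets, and they are closed under substitution of controlled terms and under $O_F(1)$ Boolean operations. In particular, a controlled LE-cell is a controlled basic set.

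The following theorem is proved in Section~\ref{elim}.

\begin{theorem}\label{boundary}
Let $E\subset\R^n\times\R$ be a controlled basic set. There is a list of terms $\tau:\R^n\to\R$ such that, for every $x$, each boundary point of $E_x$ is one of the numbers $\tau(x)$.
\end{theorem}

\subsection{Sharp o-minimality and sharp cell decomposition}
We pass from boundary points to cells by sorting them over the base, as in semialgebraic geometry and in \cite[\S2]{BCN}.

\begin{theorem}\label{cells}
Any $k$ controlled basic sets in $\R^n$ admit a compatible cylindrical decomposition into $\poly_F(D,k)$ controlled LE-cells.
\end{theorem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Given $E_1,\dots,E_k\subset\R^{n+1}$, let $T$ consist of $0$ and the terms that Theorem~\ref{boundary} provides for the individual $E_i$. For every node $G(\varphi_1,\dots,\varphi_q)$ of a term in $T$, partition $\R^q$ into a list of $\cS$-sets on each of which $G$ is continuous. For $\exp$ and $\log$ this is immediate, and for an $\cS$-function we decompose its graph into cells. Apply the induction hypothesis to the following $\poly_F(D,k)$ controlled basic sets in $\R^n$:
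\begin{enumerate}
\item the preimages of the pieces of these partitions under $(\varphi_1,\dots,\varphi_q)$;
\item the sets $\{\tau<\tau'\}$, for $\tau,\tau'\in T$;
\item the sets $\{x:(x,\sigma(x))\in E_i\}$, for $\sigma=\frac12(\tau+\tau')$ or $\sigma=\tau\pm1$ with $\tau,\tau'\in T$.
\end{enumerate}
Let $C$ be a resulting cell. By (1) and induction on subterms, each $\tau\in T$ is continuous on $C$. By (2), any two of them are equal or strictly ordered throughout $C$. Their graphs and the bands they bound therefore partition $C\times\R$ into at most $2\#T+1$ controlled LE-cells. By the choice of $T$, membership in $E_i$ is constant along each fiber of such a cell. The cell contains the graph over $C$ of some $\sigma$, so by (3) membership is constant on the whole cell.
\end{proof}

\begin{definition}
Consider formulas built with Boolean connectives and $\exists$ from the following atoms, in which the $u_i$ are variables. The atom $(u_1,\dots,u_q)\in A$, where $A\in\cS_{F,d}$ and $d\ge1$, has weight $d$. The atom $u_2=\exp u_1$ has weight $1$. For $n\le F$, a set $X\subset\R^n$ belongs to $\Omega_{F,D}$ if it is $\emptyset$ or $\R^n$, or if it is defined by such a formula of quantifier depth at most $F-n$ and total weight at most $D$.
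\end{definition}

\begin{proof}[Proof of Theorem~\ref{main}]
By its definition, $\Omega$ is an FD-filtration on $\cS(\exp)$ that satisfies (S2)--(S4), and $\cS_{F,D}\subset\Omega_{F,D}$ for $D\ge1$. Using one quantified variable for each node of a term, we see that controlled basic sets lie in $\Omega_{O_F(1),\poly_F(D)}$.

Conversely, every $X\in\Omega_{F,D}$ is a disjoint union of a list of LE-cells. We prove this by induction on quantifier depth. A formula for $X$ is a Boolean combination of at most $D$ formulas, each an atom or of the form $\exists t\,\psi$. An atom defines a controlled basic set. By induction $\psi$ defines the union of a list of LE-cells, and so does $\exists t\,\psi$, because an LE-cell projects onto its base. Now apply Theorem~\ref{cells} to all these basic sets and cells together.

This gives (S1). Given $k$ sets in $\Omega_{F,D}$, we apply Theorem~\ref{cells} to their $k\cdot\poly_F(D)$ cells and obtain sharp cell decomposition. Finally, an LE-cell contained in the graph of a function is the graph of a term over an LE-cell.
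\end{proof}

\begin{remark}
The filtration of \cite{BCN} is defined by unions of lists of LE-cylinders. An LE-cell is an LE-cylinder, and an LE-cylinder is a basic set. The proof above thus shows that their filtration is equivalent to $\Omega$.
\end{remark}

\section{Eliminating exponentials}\label{elim}

In this section we prove Theorem~\ref{boundary}.

\subsection{Multiplicative relations}
We need the following case of Carmon's theorem.

\begin{theorem}[{\cite[Theorem C]{Car}}]\label{prep}
Let $f:\R^n\to\R$ be a controlled $\cS$-function. Then $\R^n$ is covered by $\poly_F(D)$ sets, on each of which
\[
 f(x)=U(x)\prod_{i=1}^n|x_i-\theta_i(x_{<i})|^{\alpha_i}
\]
with controlled rationals $\alpha_i$ and controlled $\cS$-functions $\theta_i$. On each set, either $U\equiv0$, or $U$ has constant nonzero sign and $\log|U|$ varies by less than $\frac12$. Each center $\theta_i$ either vanishes on the set or satisfies $|x_i-\theta_i|\le\frac12|x_i|$ there.
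\end{theorem}

The bound on the exponents, which \cite{Car} calls a bound on their size, includes their denominators. Indeed, these divide the integers $q_i$ in the coordinates $\pm z_i^{q_i}+\theta_i$ of the prepared maps used there, and $|q_i|$ is the cardinality of a finite fiber of a controlled map.

\begin{lemma}\label{relation}
Let $m\ge1$ and let $B\subset\R^n\times\R_+^m$ be a controlled $\cS$-set. If $(x,w)\in B$ and $B_x$ has empty interior, then
\[
 \lambda\cdot\log w\approx c+\sum_{i=1}^n\alpha_i\log|x_i-\theta_i(x_{<i})|,
 \qquad |x_i-\theta_i(x_{<i})|\le|x_i|,
\]
where $\lambda\in\Q^m\setminus\{0\}$, $\alpha\in\Q^n$, the constant $c$ and the $\cS$-functions $\theta_i$ come from a list.
\end{lemma}

\begin{proof}
Decompose $B$ into a list of cells. The cell containing $(x,w)$ does not have open fibers, so $w_j=f(x,w_{<j})$ for some $j$ and some wall $f$. In particular,
\begin{equation}\label{descent}
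 \log w_j\approx\log f(x,w_{<j}),\qquad f(x,w_{<j})>0.
\end{equation}
Apply Theorem~\ref{prep} to $f$, and take a piece containing $(x,w_{<j})$. If some $w_i$ with $i<j$ has a nonzero center $\theta$, then $\frac12w_i\le\theta(x,w_{<i})\le\frac32w_i$. So \eqref{descent} holds with $(i,\theta)$ in place of $(j,f)$, and we start again. After fewer than $m$ restarts, all the variables $w_i$ with $i<j$ have center zero. Take logarithms in the expansion of $f$, substitute in \eqref{descent}, and move the multiples of $\log w_i$ to the left. The resulting $\lambda$ has $\lambda_j=1$.
\end{proof}

\subsection{Exponential systems}

\begin{definition}
An \emph{$m$-system} is an $\cS$-set $A\subset\R^n\times\R^N$, with points $(x,z)$, together with $2m$ distinguished coordinates $y_1,\dots,y_m,w_1,\dots,w_m$ of $z$ such that $w\in\R_+^m$ on $A$. We call $x$ the \emph{parameters}. The \emph{solution set} is $Z(A)=A\cap\{w=\exp y\}$.
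\end{definition}

\begin{lemma}\label{unfold}
Let $E\subset\R^n\times\R^p$ be a controlled basic set. There is a controlled system $A$, with $z=(v,y,w)$, such that $(x,z)\mapsto(x,v)$ maps $Z(A)$ bijectively onto $E$.
\end{lemma}

\begin{proof}
Write $E=\{\varphi=0\}$. Attach variables $y_i$ and $w_i>0$ to the $i$-th node of $\varphi$ labelled $\exp$ or $\log$. Declare the value of that node to be $w_i$ for $\exp$ and $y_i$ for $\log$. Its argument $a_i$, and the value of the root, then become controlled $\cS$-functions of $(x,z)$. Define $A$ by requiring $y_i=a_i$ at an $\exp$-node, $w_i=a_i$ at a $\log$-node with $a_i>0$, $w_i=1$ at a $\log$-node with $a_i\le0$, and the value $0$ at the root. Working up from the leaves, the equations $w=\exp y$ determine $y$ and $w$ and give every node its true value.
\end{proof}

A point of a set $Y\subset\R^N$ is \emph{$k$-thin} in $Y$ if it lies on no $C^1$ submanifold of dimension greater than $k$ contained in $Y$. It is then $k$-thin in every subset of $Y$ that contains it.

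\begin{lemma}\label{dimension}
Let $A$ be a controlled $m$-system and let $k\ge0$. There is a controlled $m$-system $A'\subset A$ such that, for every $x$, the fiber $A'_x$ has dimension at most $k+m$ and contains all $k$-thin points of $Z(A)_x$.
\end{lemma}

\begin{proof}
Suppose that all fibers of $A$ have dimension at most $d$, where $d>k+m$. Call $(x,z)\in A$ regular if, near $z$, the set $A_x$ is a $C^1$ submanifold of dimension $d$ on which the forms $dy_i-dw_i/w_i$, $1\le i\le m$, have constant rank. These forms have rational coefficients, so regularity is a first-order condition of length $O_F(1)$ in $A$. By $C^1$ cell decomposition, the other points of $A_x$ form a set of dimension less than $d$.

Near a regular solution, $Z(A)_x$ is a fiber of the constant rank map $y-\log w:A_x\to\R^m$. It is therefore a manifold of dimension at least $d-m>k$. So deleting the regular points from $A$ lowers $d$ and loses no $k$-thin solution. Repeat this at most $N$ times.
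\end{proof}

\begin{lemma}\label{slab}
Let $A$ be a controlled $m$-system and let $\lambda\in\Q^m\setminus\{0\}$ be controlled. There is a controlled $(m-1)$-system $A^\lambda$, with parameters $(x,s,s')$, such that for all $x$ and $s$
\[
 Z(A^\lambda)_{(x,s,e^s)}=Z(A)_x\cap\{0\le\lambda\cdot y-s\le1\}.
\]
\end{lemma}

\begin{proof}
Say $\lambda_m\ne0$. Keep the first $m-1$ distinguished pairs, and define $A^\lambda$ by
\[
 (x,z)\in A,\qquad 0\le\lambda\cdot y-s\le1,\qquad w^\lambda=s'\cdot\exp|_{[0,1]}(\lambda\cdot y-s).
\]
For $s'=e^s$ the last equation says that $\lambda\cdot(\log w-y)=0$. Given $w_i=e^{y_i}$ for $i<m$, this is equivalent to $w_m=e^{y_m}$.
\end{proof}

\subsection{A bounded linear form}

\begin{proposition}\label{key}
Let $m\ge1$, and let $A$ be a controlled $m$-system with $\dim A_x\le m$ for all $x$. There is a list of pairs $(\lambda,c)$, with $\lambda\in\Q^m\setminus\{0\}$ and $c$ a term, such that every point of $Z(A)$ satisfies $0\le\lambda\cdot y-c(x)\le1$ for one of these pairs.
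\end{proposition}

\begin{proof}
Fix $(x,z)\in Z(A)$. By a \emph{form} we mean a nonzero linear form on $\R^m$ with controlled rational coefficients. It suffices to reach, by $O_F(1)$ choices from lists, a form $\ell$ and a term $c$ with
\begin{equation}\label{goal}
 \ell(y)\approx c(x).
\end{equation}
Indeed, we can then add to $c$ one of $\poly_F(D)$ integers.

\emph{Step 1. Given a form $\ell$, we either reach \eqref{goal}, or find in a list a form $\ell'$ and terms $b,\theta$ with}
\begin{equation}\label{step}
 \ell'(y)\approx b(x)+\log|\ell(y)-\theta(x)|,\qquad|\ell(y)-\theta(x)|\ge1.
\end{equation}
Let $B\subset\R^{n+1}\times\R^m_+$ be the image of $A$ under $(x,z)\mapsto(x,\ell(y),w)$. Its fibers over $\R^n$ have dimension at most $m$. So over each point of $\R^n$, only finitely many values of the next coordinate give a fiber with interior in $\R^m$. If $B_{(x,\ell(y))}$ has interior, then \eqref{finite} gives \eqref{goal}. Otherwise Lemma~\ref{relation}, together with $\log w=y$, gives
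\[
 \lambda\cdot y\approx a(x)+\alpha\log|\ell(y)-\theta(x)|,
\]
where $\lambda\neq0$ and the term $a$ collects the summands that involve only $x$. If $\alpha=0$ or $|\ell(y)-\theta(x)|<1$, we have \eqref{goal}. If not, we divide by $\alpha$ and get \eqref{step}.

\emph{Step 2.} Apply Step 1 repeatedly, starting from $\ell_0(y)=y_1$. Unless we reach \eqref{goal}, after $m$ applications we have forms $\ell_0,\dots,\ell_m$ and terms $b_i,\theta_i$ with
\begin{equation}\label{chain}
 t_i:=\ell_i(y)-\theta_i(x),\qquad|t_i|\ge1,\qquad
 \ell_{i+1}(y)\approx b_i(x)+\log|t_i|\qquad(0\le i<m).
\end{equation}
These $m+1$ forms are linearly dependent, so some $\ell_j$ with $j<m$ lies in the span of $\ell_{j+1},\dots,\ell_m$. Choose $i\in\{j,\dots,m-1\}$ with $|t_i|$ largest. Whether $i=j$ or $i>j$, we can write $\ell_i=\sum_{k=j}^{m-1}\gamma_k\ell_{k+1}$, and by Cramer's rule we can take the $\gamma_k$ to be controlled rationals. Put $c=\sum_k\gamma_kb_k-\theta_i$. Then \eqref{chain} gives $t_i\approx c(x)+\sum_k\gamma_k\log|t_k|$. By the choice of $i$,
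\[
 |t_i-c(x)|\le M(1+\log|t_i|)\le2M\sqrt{|t_i|},\qquad M=\poly_F(D).
\]
If $|t_i|\le16M^2$, then $\ell_i(y)\approx\theta_i(x)$. Otherwise $|t_i-c(x)|\le\frac12|t_i|$, and \eqref{chain} gives $\ell_{i+1}(y)\approx b_i(x)+\log|c(x)|$. Both are instances of \eqref{goal}.
\end{proof}

\subsection{Solving systems by terms}

\begin{proposition}\label{solve}
Let $A$ be a controlled $m$-system. There is a list of maps $\tau:\R^n\to\R^N$, whose coordinates are terms, such that for every $x$ each $0$-thin point of $Z(A)_x$ is one of the points $\tau(x)$.
\end{proposition}

\begin{proof}
We use induction on $m$. By Lemma~\ref{dimension} we may assume that $\dim A_x\le m$ for all $x$. For $m=0$, apply \eqref{finite}. Let $m\ge1$, and let $z$ be $0$-thin in $Z(A)_x$. By Proposition~\ref{key} and Lemma~\ref{slab},
\[
 z\in Z(A^\lambda)_{(x,\,c(x),\,\exp c(x))}\subset Z(A)_x
\]
for a pair $(\lambda,c)$ from a list. The point $z$ is $0$-thin in this smaller set too. Hence $z=\tau'(x,c(x),\exp c(x))$ for some $\tau'$ in the list that the induction hypothesis gives for $A^\lambda$.
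\end{proof}

\begin{proof}[Proof of Theorem~\ref{boundary}]
Take $A$ from Lemma~\ref{unfold}, so that the coordinate $v$ maps $Z(A)_x$ bijectively onto $E_x\subset\R$. If $z\in Z(A)_x$ is not $0$-thin, then it lies on an open arc in $Z(A)_x$. On this arc $v$ is continuous and injective, so $v(z)$ is interior to $E_x$. Proposition~\ref{solve} therefore gives a list of terms covering the points of $E_x$ that are not interior. Apply the same argument to the complement of $E$, and join the two lists.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Interpolation and point counting}\label{count}

Theorem~\ref{wilkie} follows from the next statement by the induction of Pila and Wilkie \cite{PW}.

\begin{theorem}\label{interp}
Let $X\subset[0,1]^{k+1}$ be in $\Omega_{F,D}$, with $\dim X\le k$. Then $X(g,H)$ is covered by $\poly_F(D,g,\log H)$ algebraic hypersurfaces of degree $O_k(g^{k+1}(\log H)^k)$.
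\end{theorem}

\begin{proof}[Proof of Theorem~\ref{wilkie}]
We use induction on $k=\dim X$. Note that $X^{\trans}\cap C\subset C^{\trans}$ for $C\subset X$. The substitutions $x_i\mapsto\pm x_i^{\pm1}$ and Theorem~\ref{main} therefore reduce us to a cell $X\subset[0,1]^n$, and we may assume $k\ge1$. This cell is the graph of a continuous map over an open set in the space of some $k$ coordinates $x_I$. For each $j\notin I$, apply Theorem~\ref{interp} to the projection of $X$ to the coordinates $(x_I,x_j)$. The product of the resulting equations is a nonzero polynomial $P_j(x_I,x_j)$ of degree $\poly_F(D,g,\log H)$ that vanishes on $X(g,H)$.

Decompose $X\cap\bigcap_j\{P_j=0\}$ into cells. They have format $O_F(1)$, and their number and degrees are $\poly_F(D,g,\log H)$. Induction handles those of dimension less than $k$. A cell of dimension $k$ is a union of graphs over open balls in $\R^I$, on which each $x_j$ is a continuous root of $P_j$. Such a root is semialgebraic, since it agrees with a semialgebraic root on each of finitely many open cells whose union is dense in the ball. So these cells lie in $X^{\alg}$.
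\end{proof}

\subsection{Approximation by sets of the base structure}
Distances are measured in the maximum norm.

\begin{proposition}\label{approx}
Let $X$ be as in Theorem~\ref{interp} and let $r\ge1$. There are $\poly_F(D,r)$ controlled $\cS$-sets in $[0,1]^{k+1}$, of dimension at most $k$, such that every point of $X$ is within $e^{-r}$ of a point of one of them.
\end{proposition}

\begin{proof}
It suffices to find such sets in $\R^{k+1}$, since we can then retract them onto the cube coordinatewise. We may assume that $X$ is a controlled LE-cell. Lemma~\ref{unfold} gives a controlled $m$-system $A$ without parameters whose solution set is mapped bijectively onto $X$ by the coordinates $v$. Since $\cS(\exp)$ is o-minimal, $\dim Z(A)\le k$. We show, by induction on $m$, that $v(Z(A))$ can be approximated as required whenever it lies in the cube and $\dim Z(A)\le k$.

Every point of $Z(A)$ is $k$-thin, so by Lemma~\ref{dimension} we may assume $\dim A\le k+m$. If $m=0$, take the set $v(A)$. Otherwise let $B$ be the projection of $A$ to the coordinates $(v,w)$. The controlled $\cS$-set $Y=\{v:B_v\text{ has interior}\}$ has dimension at most $k$, and we take it as one of our sets. At a solution with $v\notin Y$, Lemma~\ref{relation} gives
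\[
 \lambda\cdot y\approx c+\sum_{i=1}^{k+1}\alpha_i\log|v_i-\theta_i(v_{<i})|,\qquad|v_i-\theta_i(v_{<i})|\le1,
\]
with data from a list. Add all the hypersurfaces $\{v_i=\theta_i(v_{<i})\}$ to our sets. If $v$ is not within $e^{-r}$ of any of them, then $|\lambda\cdot y-c|\le r\cdot\poly_F(D)$. The remaining solutions thus lie in $r\cdot\poly_F(D)$ slabs $\{0\le\lambda\cdot y-s\le1\}$. By Lemma~\ref{slab}, the solutions in such a slab form the solution set of the $(m-1)$-system $A^\lambda_{(s,e^s)}$. This system is controlled, with bounds independent of $s$, and we apply the induction hypothesis to it.
\end{proof}

\subsection{Interpolating algebraic points}
An \emph{$r$-chart} is a $C^r$ map $\varphi:(0,1)^k\to[0,1]^{k+1}$ with $|\partial^\alpha\varphi|\le\alpha!$ for $|\alpha|\le r$.

\begin{theorem}[{\cite[Theorem B]{Car}}]\label{YG}
A controlled $\cS$-set in $[0,1]^{k+1}$ of dimension at most $k$ is covered by the images of $\poly_F(D)\cdot r^k$ $r$-charts.
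\end{theorem}

It remains to interpolate the algebraic points near one chart. It is known from \cite{Hab,BNZ2} that nearness is enough. We use an auxiliary polynomial, following \cite{Wil15}, with the choice of degree and coefficient size made in \cite[\S5]{BCN}.

\begin{lemma}\label{aux}
Let $h=\log H$. There are integers $d=O_k(g^{k+1}h^k)$ and $r=O_k(gdh)$ with the following property. The points of $[0,1]^{k+1}(g,H)$ within $e^{-r}$ of the image of a given $r$-chart lie on $3^k$ hypersurfaces of degree at most $d$.
\end{lemma}

\begin{proof}
Put $d=\lceil C_2g^{k+1}h^k\rceil$ and $r=\lceil C_1gdh\rceil$, with $C_1,C_2\ge1$ to be chosen. Implied constants below depend only on $k$. Cut the domain of the chart $\varphi$ into $3^k$ equal cubes, and fix one, with center $u$. Let $p(s)$ be the Taylor polynomial of degree less than $r$ of $\varphi(u+s/6)$. Its coefficients satisfy $|p_\alpha|\le6^{-|\alpha|}$, and the remainder on this cube is at most $(r+1)^k6^{-r}$. A point $\xi\in[0,1]^{k+1}$ within $e^{-r}$ of the image of the cube therefore satisfies $|\xi-p(s)|=O(e^{-r})$ for some $s\in[-1,1]^k$.

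The norm $\|q\|=\sum|q_\alpha|e^{|\alpha|}$ on polynomials is submultiplicative, and each component of $p$ has norm at most $2^k$. Let $P$ be a polynomial in $k+1$ variables of degree at most $d$, with coefficients bounded by $H^d$. Then $\|P\circ p\|\le e^{O(dh)}$, and the gradient of $P$ on $[-2^k,2^k]^{k+1}$ obeys a bound of the same form. Hence
\begin{equation}\label{small}
 |P(\xi)|\le r^k\max_{|\alpha|<r}|(P\circ p)_\alpha|+e^{O(dh)-r}.
\end{equation}

At least $\exp(d^{k+2}h/(k+1)!)$ such $P$ have nonnegative integer coefficients. Their vectors $((P\circ p)_\alpha)_{|\alpha|<r}$ lie in $\exp O(r^{k+1})$ boxes of side $e^{-r}$, and
\[
 r^{k+1}\le(2C_1)^{k+1}C_2^{-1}d^{k+2}h.
\]
If $C_2$ is large in terms of $C_1$ and $k$, then two of the polynomials share a box. By \eqref{small}, their difference $P\ne0$ satisfies $|P(\xi)|\le e^{O(dh)-r/2}$ for all $\xi$ as above. If $\xi$ has degree at most $g$ and height at most $H$, then Liouville's inequality \cite[Chapter 3]{Wal} says that either $P(\xi)=0$ or
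\[
 |P(\xi)|\ge\bigl(L(P)H^{(k+1)d}\bigr)^{-g}\ge e^{-O(gdh)},
\]
where $L(P)$ is the sum of the absolute values of the coefficients. Taking $C_1$ large in terms of $k$ excludes the second alternative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{interp}]
Take $r$ from Lemma~\ref{aux}. By Proposition~\ref{approx} and Theorem~\ref{YG}, the set $X$ lies within $e^{-r}$ of the images of $\poly_F(D,r)$ $r$-charts. Apply Lemma~\ref{aux} to each chart.
\end{proof}

\subsubsection{The case of \texorpdfstring{$\Rae$}{Ran,exp}}
Now take $\cS=\Ran$, without a filtration. We use three known facts.
\begin{enumerate}
\item The structure $\Rae$ is o-minimal and, by quantifier elimination, each of its sets is a basic set \cite{DMM}.
\item Theorem~\ref{prep} holds in $\Ran$ with finitely many pieces and rational exponents. This is subanalytic preparation \cite{Par,LR}, applied to each variable in turn; see also \cite[\S4.2]{BN}.
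\item In an $\Ran$-definable family of subsets of $[0,1]^{k+1}$ of dimension at most $k$, every member is covered by $O(r^k)$ $r$-charts, with a constant depending only on the family \cite[Theorem 2]{BN}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{C}]
After projecting, we may assume $n=k+1$. By (2), the four lemmas of Section~\ref{elim} hold in $\Ran$ with the same proofs, if we omit the word ``controlled'', read ``list'' as ``finite set'', and let $\approx$ mean that the difference is bounded independently of the point. By (1) and Lemma~\ref{unfold}, there is a single $m$-system $A$ with parameters $t$ such that $X_t=v(Z(A)_t)$ and $\dim Z(A)_t\le k$.

Run the proof of Proposition~\ref{approx} with these parameters kept. That is, apply Lemmas~\ref{dimension} and~\ref{slab} to the whole of $A$, and apply Lemma~\ref{relation} with parameters $(t,v)$. Once $t$ is fixed, the summands involving only $t$ become part of the constant $c$. The sets $Y$ and $\{v_i=\theta_i\}$ are fibers of finitely many $\Ran$-definable families. There are $O_X(r)$ slabs, and each is described by a fiber of one of finitely many systems $A^\lambda$. Neither these families nor these systems depend on $t$ or $r$. By induction on $m$, each $X_t$ lies within $e^{-r}$ of $O_X(r^m)$ subsets of the cube of dimension at most $k$, drawn from finitely many fixed $\Ran$-definable families. Now (3) and Lemma~\ref{aux} finish the proof.
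\end{proof}

\end{document}
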